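\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthmA}{Theorem A}
\newtheorem*{mainthmB}{Theorem B}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{chapter}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\re}{Re}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Cohomology-free vector fields on $3$-manifolds,\\
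  without the Weinstein Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A smooth vector field $X$ on a closed manifold is called
  cohomology-free when the equation
  \[
    \Lie_X u=f-c
  \]
  has a smooth solution for every smooth $f$ and a suitable constant
  $c$. Katok conjectured that, up to smooth conjugacy, the only
  examples are the Diophantine constant vector fields on tori. For
  orientable $3$-manifolds this was proved by Kocsard, Forni and
  Matsumoto. All three proofs depend on Taubes' solution of the
  Weinstein Conjecture, and hence on Seiberg--Witten Floer theory.

  We give a complete proof that uses only textbook tools. The contact
  case is settled by computing the trace of one linear operator in two
  ways. The other cases reduce to two short Hilbert space arguments.
\end{abstract}

\chapter{Introduction}

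\section{Cohomological Equations}

Let $X$ be a smooth vector field on a closed manifold $M$. Questions
about invariant volumes, time changes and small perturbations of its
flow lead to the \emph{cohomological equation} $\Lie_Xu=f$, where $f$
is given and $u$ is unknown. A solution can exist only if $f$ has zero
integral for every invariant measure, so there is always at least one
obstruction. We are concerned with the flows that have no other.

\begin{definition}
  $X$ is \emph{cohomology-free} if for every $f\in C^\infty(M)$ there
  are $u\in C^\infty(M)$ and a constant $c$ with $\Lie_Xu=f-c$.
\end{definition}

A constant vector field $v$ on $\bb{T}^d$ is \emph{Diophantine} if
$|v\cdot p|\geq c|p|^{-\tau}$ for some $c,\tau>0$ and all
$p\in\bb{Z}^d\setminus\{0\}$. Fourier series show that such a field is
cohomology-free.

\begin{conjecture}[Katok \cite{hurder,katok-robinson}]
  Every cohomology-free vector field on a closed orientable manifold
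  is smoothly conjugate to a Diophantine vector field on a torus.
\end{conjecture}

\section{Earlier Work}

F.~and J.~Rodr\'{\i}guez Hertz \cite{hertz} showed that a manifold
carrying a cohomology-free field fibers over the torus of dimension
$\beta_1(M)=\dim H_1(M,\bb{Q})$. The conjecture in dimension $3$ was
then proved by Kocsard \cite{kocsard}, Forni \cite{forni} and
Matsumoto \cite{matsumoto}. Matsumoto's proof is the shortest we know.
It reduces the problem to three substantial results: the
classification of cohomology-free diffeomorphisms of $\bb{T}^2$ by Luz
and dos Santos \cite{luz-santos}, the work of Flaminio and Forni on
horocycle flows \cite{fla-for}, and Taubes' theorem that every Reeb
field on a closed $3$-manifold has a periodic orbit \cite{taubes}.

The last of these is by far the deepest, and all three proofs need it.
According to the recent account \cite{hutchings}, its only known proof
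in full generality uses Seiberg--Witten theory. Both Kocsard
\cite[\S5.1.1]{kocsard} and Forni \cite[\S\S1 and 5]{forni} asked for a
treatment of the contact case that avoids it.

\section{Main Results and Outline}

We prove the following two statements.

\begin{mainthmA}
  Let $M$ be a closed orientable $3$-manifold with $\beta_1(M)\geq1$.
  Every cohomology-free vector field on $M$ is smoothly conjugate to a
  Diophantine vector field on $\bb{T}^3$.
\end{mainthmA}

\begin{mainthmB}
  A closed orientable $3$-manifold with $\beta_1(M)=0$ carries no
  cohomology-free vector field.
\end{mainthmB}

\begin{corollary}[Katok Conjecture in dimension $3$]
  If $X$ is a cohomology-free vector field on a closed orientable
  $3$-manifold $M$, then $M$ is diffeomorphic to $\bb{T}^3$ and $X$ is
  smoothly conjugate to a Diophantine vector field.
\end{corollary}

None of the results quoted in the previous section is used. This is
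the sense in which the proof is simpler than the earlier ones: Taubes'
theorem is replaced by a few pages of linear analysis, and the other
quoted results by about two pages.

Chapter~\ref{chap:gen} contains general facts, among them a
polynomial bound on recurrence and a criterion for homogeneity.
Theorem~A is proved in Chapter~\ref{chap:positive} and Theorem~B in
Chapter~\ref{chap:zero}. Chapter~\ref{chap:final} discusses the limits
of the method.

Several steps come from earlier work. Section~\ref{sec:erg} is
classical \cite{katok-robinson}, and the normalization of $1$-forms
there is from \cite{hertz}. The Lefschetz argument is in
\cite{kocsard,forni}. The dichotomy between the contact and the
integrable case is Forni's, and the reduction to homogeneous flows is
due to Forni and Matsumoto; Lemma~\ref{lem:lie} replaces their
computations of structure constants. The homogeneous case was first
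settled by Greenfield and Wallach \cite{gw}, and we give direct proofs
of what we need.

The new part is the contact case. It is motivated by a theorem of
Dyatlov and Zworski \cite{dz}: for a contact Anosov flow in dimension
$3$ with orientable stable and unstable bundles, the Ruelle zeta
function has order $\beta_1(M)-2$ at zero. A flow without periodic
orbits has zeta function $1$, so a formula of this kind would exclude
$\beta_1(M)=0$. To obtain it without hyperbolicity we follow Fried
\cite{fried} in regarding the zeta function as a torsion, and compute
its logarithmic derivative with two different chain homotopies, as
Chaubet and Dang do for Anosov flows \cite{chaubet-dang}. The use of a
homotopy for $d$ to produce compact operators also appears in the
kneading theory of Baillif and Baladi \cite{baillif,baillif-baladi}.
What we add is the differential \eqref{eq:ds}. It involves the flow
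only through its unitary action on functions, so the growth of the
derivative of the flow does not matter.

\section{Notation and Conventions}
\label{sec:notation}

Closed manifolds are connected, and all data are $C^\infty$. From now
on $M$ is a closed orientable Riemannian $3$-manifold and $X$ is a
cohomology-free vector field on $M$ with flow $\Phi^t$. We write $Xu$
for $\Lie_Xu$, and \emph{invariant} means invariant under $\Phi^t$.
Functions and forms are complex-valued whenever operators on Hilbert
spaces are discussed. In estimates, $C$ and $c$ are positive constants
that may change from line to line.

We write $\{S,T\}=ST+TS$. The Sobolev spaces of forms are $H^r$, and
$\mathcal S_p$ is the Schatten class on $L^2=H^0$, with norm
$\|\cdot\|_p$. Besides Hodge theory, the contact case uses the
following standard facts.

\begin{enumerate}
\item[(F1)] A pseudodifferential operator of order $m$ maps $H^r$ to
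  $H^{r-m}$. Its commutator with $f\in C^\infty(M)$ has order $m-1$
  and depends continuously on $f$. In dimension $3$, the kernel of an
  operator of order $\leq-2$ is $O(\dist(x,y)^{-1})$. See
  \cite[Chapter~7]{taylor}.
\item[(F2)] In dimension $3$, a bounded operator $L^2\to H^m$ lies in
  $\mathcal S_p$ if $mp>3$. The Schatten norms satisfy H\"older's
  inequality. If $B\in\mathcal S_p$ and the uniformly bounded
  operators $T_s$ tend strongly to $0$, then $\|T_sB\|_p\to0$. The
  trace of a trace class operator with continuous kernel is the
  integral of the pointwise trace of that kernel over the diagonal.
  See \cite{simon}; the first assertion follows from Weyl's law.
\item[(F3)] If $K(s)$ is a holomorphic family of compact operators on
  a connected open subset of $\bb{C}$ and $1-K(s)$ is invertible at
  one point, then $(1-K(s))^{-1}$ is meromorphic
  \cite[Theorem~VI.14]{reed-simon}.
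\end{enumerate}

\chapter{General Properties of Cohomology-free Vector Fields}
\label{chap:gen}

\section{Strict Ergodicity}
\label{sec:erg}

Take a volume form $\Omega_0$ and solve $Xu=\diver_{\Omega_0}X-c$.
Then $\Omega=e^{-u}\Omega_0$ satisfies $\Lie_X\Omega=c\,\Omega$, and
integration gives $c=0$. We normalize this invariant form by
$\int_M\Omega=1$.

In the equation $Xu=f-c$ we must have $c=\int f\Omega$, and the time
averages of $f$ converge uniformly to $c$. Taking for $f$ a bump
function shows that the flow is minimal. In particular, $X$ has no
zeros or periodic orbits, invariant functions are constant, and a
nonzero invariant form vanishes nowhere.

It follows that $X$ is a continuous bijection of the Fr\'echet space
$C_0^\infty$ of smooth functions with zero mean. By the open mapping
theorem there is an integer $n\geq1$ such that
\begin{equation}
  \label{eq:open}
  \|u\|_{C^1}\leq C\|Xu\|_{C^n},\qquad u\in C_0^\infty.
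\end{equation}

Finally, let $\theta$ be a $1$-form with $i_Xd\theta=0$. Subtracting
$du$, where $Xu=\theta(X)-c$, makes $\theta(X)$ constant. The new form
is invariant by Cartan's formula. We call this \emph{normalizing}
$\theta$.

\section{Slow Recurrence}

\begin{lemma}
  \label{lem:recurrence}
  There is $\tau>0$ such that, for all $x\in M$ and $t,T\geq1$,
  \begin{gather}
    \dist(x,\Phi^tx)\geq c\,t^{-\tau},\label{eq:slow}\\
    \int_1^T\frac{\mathrm{d}t}{\dist(x,\Phi^tx)}\leq CT.\label{eq:mean}
  \end{gather}
\end{lemma}

\begin{proof}
  For $\rho\leq1$, the $\rho$-neighborhood of the orbit segment from
  $x$ to $\Phi^tx$ has volume at most $Ct\rho^2$. So the segment
  misses a ball of radius $\rho=ct^{-1/2}$. Choose a bump function $f$
  in that ball with $\int f\Omega\geq c\rho^3$ and
  $\|f\|_{C^n}\leq C\rho^{-n}$, and solve $Xu=f-\int f\Omega$ in
  $C_0^\infty$. By \eqref{eq:open},
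  \[
    c\rho^3\leq t\int f\Omega=u(x)-u(\Phi^tx)
    \leq C\rho^{-n}\dist(x,\Phi^tx).
  \]
  This proves \eqref{eq:slow}. For $0\leq t\leq1$ we also have
  $\dist(x,\Phi^tx)\geq ct$, since there are no zeros or periodic
  orbits.

  Let $E_\varepsilon=\{t\in[1,T]:\dist(x,\Phi^tx)<\varepsilon\}$. The
  two lower bounds give a number $\ell=c\varepsilon^{-1/\tau}$ with
  the following properties: every element of $E_\varepsilon$ exceeds
  $\ell$, and two elements differ by at most $C\varepsilon$ or by more
  than $\ell$. If $E_\varepsilon$ is not empty, then $T>\ell$ and we
  can cover it by at most $2T/\ell$ intervals of length $\ell$. Hence
  $|E_\varepsilon|\leq CT\varepsilon^{1+1/\tau}$. Also
  $|E_\varepsilon|\leq T$. The integral in \eqref{eq:mean} equals
  $\int_0^\infty|E_\varepsilon|\,\varepsilon^{-2}\dd\varepsilon$,
  which is therefore at most $CT$.
\end{proof}

\section{A Criterion for Homogeneity}

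Let $\g$ be the space of vector fields annihilated by some power of
$\ad X=[X,\cdot\,]$. It contains $X$, and it is a Lie algebra because
$\ad X$ is a derivation.

\begin{lemma}
  \label{lem:lie}
  Suppose there is a nonzero invariant $1$-form $\eta$ with
  $\eta(X)=0$. Then:
  \begin{enumerate}
  \item $\dim\g=3$, and every basis of $\g$ is a global frame;
  \item every $E\in\g$ preserves $\Omega$ and satisfies
    $\tr(\ad E|_\g)=0$;
  \item $\theta(E)$ is constant for every $E\in\g$ and every invariant
    $1$-form $\theta$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The form $\eta$ vanishes nowhere and annihilates $X$, so there are
  vector fields $Y,Z$ with $i_Yi_X\Omega=\eta$ and $\eta(Z)=1$. Then
  $\Omega(X,Y,Z)=1$, and $X,Y$ span $\ker\eta$. Applying $\Lie_X$ to
  the equations for $Y$ and $Z$ gives
  \[
    [X,Y]=f_1X,\qquad [X,Z]=f_2Y+f_3X
  \]
  for some functions $f_i$. We make $f_1,f_2,f_3$ constant, in this
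  order, by the substitutions $Y\mapsto Y-u_1X$, $Z\mapsto Z-u_2Y$ and
  $Z\mapsto Z-u_3X$, where $Xu_i-f_i$ is constant for the current
  $f_i$. Now $X,Y,Z\in\g$.

  A function annihilated by a power of $X$ is a bounded polynomial
  along each orbit, so it is constant. By the Leibniz rule this
  applies to $\Omega(E_1,E_2,E_3)$ and to $\theta(E)$ for fields in
  $\g$. This gives (3). It also shows that every element of $\g$ has
  constant coefficients in the frame $X,Y,Z$, which gives (1).

  Since $X\diver E=\diver[X,E]$, the function $\diver E$ is constant
  too, and it has zero mean. Finally,
  $0=(\Lie_E\Omega)(X,Y,Z)=-\tr(\ad E|_\g)$.
\end{proof}

In this situation a basis $E_1,E_2,E_3$ of $\g$ gives a symmetric
elliptic operator $E_1^2+E_2^2+E_3^2$, which we call a
\emph{Laplacian of $\g$}. Its eigenspaces in $C_0^\infty$ are
finite-dimensional and span an $L^2$-dense subspace of $C_0^\infty$.

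\chapter{The case $\beta_1(M)\geq1$}
\label{chap:positive}

Theorem A follows from two propositions.

\begin{proposition}
  \label{pro:two}
  If $\beta_1(M)\geq1$, then $\beta_1(M)\geq2$.
\end{proposition}

\begin{proposition}
  \label{pro:frame}
  If $\beta_1(M)\geq2$, then $M$ has an invariant global frame.
\end{proposition}

\section{Proof of Theorem A}

The flow preserves the metric for which the invariant frame is
orthonormal. Its closure in the compact Lie group of isometries is a
torus. This torus acts transitively by minimality, and then freely
because it is abelian and acts faithfully. So $M$ is identified with
$\bb{T}^3$ and $X$ with a constant field $v$. Applying \eqref{eq:open}
to $u(x)=e^{2\pi ip\cdot x}$, $p\neq0$, gives
$1\leq C|v\cdot p|\,|p|^n$. Thus $v$ is Diophantine.\qed

\section{Proof of Proposition~\ref{pro:two}}

Normalize a closed $1$-form representing a nonzero integral class. It
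is the differential of a nonconstant map $q\colon M\to\bb{R}/\bb{Z}$
with $Xq$ constant, and $Xq\neq0$ by minimality. So $q$ is a
fibration, and $M$ is the mapping torus of the first return map $g$ to
a connected component $S$ of a fiber.

The map $g$ preserves the area form $i_X\Omega$ and has no periodic
points. By the Lefschetz formula, its action $g_*$ on $H_1(S,\bb{Q})$
satisfies $\tr g_*^k=2$ for all $k\geq1$. These power sums determine
the nonzero eigenvalues, so $1$ is an eigenvalue. Hence
$\beta_1(M)=1+\dim\ker(g_*-1)\geq2$.\qed

\section{Proof of Proposition~\ref{pro:frame}}

Normalize two closed $1$-forms with independent cohomology classes.
Some nontrivial linear combination of them annihilates $X$, so
Lemma~\ref{lem:lie} applies. The two forms define independent linear
functionals on $\g$. Being closed, they vanish on $[\g,\g]$, so
$\dim[\g,\g]\leq1$.

It suffices to show that $X$ is central in $\g$. Suppose that
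$W=[E,X]\neq0$ for some $E\in\g$. Then $[\g,\g]=\bb{R}W$, and so
$[F,W]=\tr(\ad F|_\g)\,W=0$ for all $F\in\g$. Thus $W$ preserves the
eigenspaces of a Laplacian of $\g$. It is skew-symmetric and cannot
vanish on all of them. Hence there is $f\in C_0^\infty\setminus\{0\}$
with $Wf=i\mu f$ and $\mu\in\bb{R}\setminus\{0\}$.

The time-$\sigma$ map of $E$ preserves $\Omega$ and pulls $X$ back to
$X+\sigma W$. So $X+\sigma W$ is a bijection of $C_0^\infty$, and it
commutes with $W$. The function $u_\sigma=(X+\sigma W)^{-1}f$
therefore satisfies $Wu_\sigma=i\mu u_\sigma$, and
\[
  f=(X+i\sigma\mu)u_\sigma\qquad\text{for every }\sigma\in\bb{R}.
\]
Let $\nu$ be the spectral measure of $f$ for the self-adjoint operator
$-iX$. With $\lambda=-\sigma\mu$ we obtain
$\nu([\lambda-\varepsilon,\lambda+\varepsilon])
\leq\varepsilon^2\|u_\sigma\|_{L^2}^2$. So the distribution function
of $\nu$ has derivative zero at every real $\lambda$. Then $\nu=0$,
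which contradicts $f\neq0$.\qed

\chapter{The case $\beta_1(M)=0$}
\label{chap:zero}

In this chapter we assume $\beta_1(M)=0$ and derive a contradiction.
By Poincar\'e duality, the de Rham cohomology of $M$ vanishes in
degrees $1$ and $2$.

\section{The Invariant $1$-form}

The closed form $i_X\Omega$ has a primitive $\alpha$. Since
$i_Xd\alpha=0$, we may normalize it. Then $\alpha$ is a nonzero
invariant form, $\alpha(X)$ is constant, and
$\alpha\wedge d\alpha=\alpha(X)\,\Omega$. If $\alpha(X)\neq0$, then
$\alpha$ is a contact form. Otherwise its kernel is integrable. We
exclude the two cases in turn.

\section{The Contact Structure Case}
\label{sec:contact}

Suppose $\alpha(X)\neq0$. Rescale $\alpha$ so that $\alpha(X)=1$, and
put $\omega=d\alpha$. Choose the metric so that $X$ is a unit normal
to $\ker\alpha$ and $\omega$ is the area form on $\ker\alpha$. Then
$*1=\alpha\wedge\omega$, a constant multiple of $\Omega$, and
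$*\alpha=\omega$.

On forms we use the operators
\[
  a=\alpha\wedge\cdot\,,\qquad w=\omega\wedge\cdot\,,\qquad
  \iota=i_X=a^*,\qquad U_t=(\Phi^{-t})^*.
\]
The norm of $U_t$ on each $H^r$ and each $C^N$ grows at most
exponentially. So, on any given finite range of Sobolev spaces, the
resolvent
\[
  G=(\Lie_X+s)^{-1}=\int_0^\infty e^{-st}U_t\dd t
\]
is defined for large $\re s$.

We first construct a trace for operators of this kind. Then we deform
$d$ to a differential $d_s$ and compute one trace with two homotopies
for $d_s$. The homotopy given by the flow yields a pole at $s=0$, and
the one given by Hodge theory shows that there can be no such pole.

\subsection{A Trace}

Call a family $Q(t)$, $t\geq0$, of operators on smooth forms
\emph{admissible of order $m$} if the following holds. For all
integers $k\geq0$ and $r$ there are $C,N$ such that, for all smooth
functions $f_1,\dots,f_k$,
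\begin{equation}
  \label{eq:admissible}
  \big\|[f_1,[f_2,\dots[f_k,Q(t)]\dots]]\big\|_{H^r\to H^{r-m+k}}
  \leq Ce^{Ct}\prod_{i=1}^k\|f_i\|_{C^N},
\end{equation}
and this commutator is strongly continuous in $t$ between these
spaces. By (F1), a fixed pseudodifferential operator is admissible.
Products of admissible families are admissible, and orders add.
Conjugation by $U_v$ with $0\leq v\leq t$ also preserves
\eqref{eq:admissible}, because
$[f,U_{-v}QU_v]=U_{-v}[U_vf,Q]U_v$.

Fix $k\geq\max(m+4,0)$ and take all $f_i$ equal to $f$. The commutator
has kernel $(f(x)-f(y))^kQ(t;x,y)$. It maps $H^{-2}$ to $H^2$, so by
Sobolev embedding this kernel is continuous in $(t,x,y)$ and is
$O(e^{Ct})$. Let $f$ run over the coordinates of an embedding of $M$
in Euclidean space. We find that $Q(t;x,y)$ is continuous for
$x\neq y$ and
\[
  |Q(t;x,y)|\leq Ce^{Ct}\dist(x,y)^{-k}.
\]
Larger values of $k$ show that it is smooth in $(x,y)$ for $x\neq y$.

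For $t>0$ the map $\Phi^{-t}$ has no fixed point, so the kernel of
$U_tQ(t)$ is continuous near the diagonal. Let $\tr^\flat(U_tQ(t))$ be
the integral of its pointwise trace over the diagonal. This is
continuous in $t>0$. By \eqref{eq:slow} it is $O(e^{Ct})$ for
$t\geq1$.

Let $\Alg$ be the space of finite sums
\begin{equation}
  \label{eq:algebra}
  T(s)=\sum_{j\geq0}s^j\Big(P_j+\int_0^\infty e^{-st}U_tQ_j(t)\dd t\Big),
\end{equation}
with $P_j$ pseudodifferential and $Q_j$ admissible. Two sums are
identified if they agree on smooth forms for large $\re s$. We say
that $T$ has order $m$ if all $P_j$ and $Q_j$ do. The product of the
integrals associated with $Q_1$ and $Q_2$ is the integral associated
with the admissible family
\begin{equation}
  \label{eq:convolution}
  \int_0^tU_{-v}Q_1(t-v)U_v\,Q_2(v)\dd v.
\end{equation}
Products with the $P_j$ are treated in the same way. So $\Alg$ is an
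algebra in which orders add. For large $\re s$ put
\[
  \Tr T=\sum_js^j\int_1^\infty e^{-st}\tr^\flat(U_tQ_j(t))\dd t.
\]
We write $\equiv$ for equality up to an entire function of $s$.

\begin{lemma}
  \label{lem:trace}
  Up to an entire function, $\Tr T$ depends only on $T$. Moreover:
  \begin{enumerate}
  \item $\Tr(T_1T_2)\equiv\Tr(T_2T_1)$;
  \item if $T$ has order $\leq-4$, then $T(s)$ is of trace class for
    large $\re s$, and $\Tr T\equiv\tr T(s)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose the sum \eqref{eq:algebra} is zero. By uniqueness of the
  Laplace transform, $\sum_j\partial_t^j(U_tQ_j(t))=0$ as a
  distribution on $t>0$. Restricting kernels to the diagonal gives
  $\sum_j\partial_t^j\gamma_j=0$ there, where
  $\gamma_j(t)=\tr^\flat(U_tQ_j(t))$. So
  $\sum_j\partial_t^j(1_{[1,\infty)}\gamma_j)$ is supported at $t=1$.
  Its Laplace transform, which is $\Tr T$, is entire.

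  For (1), note that $\tr^\flat$ commutes with the integration over
  $v$ in \eqref{eq:convolution}, since the kernel estimates are
  uniform in $v$. So it suffices to prove
  $\tr^\flat(S_1S_2)=\tr^\flat(S_2S_1)$ for $S_i=U_{t_i}Q_i$, where
  $t_1+t_2>0$ and each $Q_i$ is a member of an admissible family.
  Using a cutoff, split $Q_i$ into a smoothing operator and an
  operator whose kernel is supported very close to the diagonal. If
  one factor is smoothing, the identity is the usual cyclicity of the
  trace. If both are of the second kind, both products have kernels
  supported near the graph of $\Phi^{-t_1-t_2}$. This graph misses the
  diagonal, so both sides vanish.

  In (2) the operators map $L^2$ to $H^4$ and all kernels are
  continuous. By (F2), $\tr T(s)-\Tr T$ is the entire function
  $\sum_js^j\big(\tr P_j+\int_0^1e^{-st}\gamma_j(t)\dd t\big)$.
\end{proof}

We write $\Str T=\Tr((-1)^{\deg}T)$, and similarly $\str$ for the
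ordinary supertrace. By (1), $\Str\{T_1,T_2\}\equiv0$ if $T_1$ and
$T_2$ both have odd degree.

\subsection{A Deformation of the de Rham Complex}

We have
\[
  \{d,a\}=w,\qquad\{d,\iota\}=\Lie_X,\qquad\{a,\iota\}=1,\qquad
  d^2=a^2=\iota^2=0.
\]
The operators $w$ and $G$ commute with each other and with $d,a,\iota$.
Define
\begin{equation}
  \label{eq:ds}
  d_s=d+A,\qquad A=sa-swG\iota,\qquad\kappa=\iota G.
\end{equation}
These belong to $\Alg$, and $A$ and $\kappa$ have order $0$. Since
$(d+sa)^2=sw$ and $\{d+sa,\iota\}=\Lie_X+s$, we get
\begin{equation}
  \label{eq:relations}
  d_s^2=0,\qquad\{d_s,\kappa\}=1,\qquad\{d_s,A'\}=0.
\end{equation}
Here a prime denotes $\partial_s$, and the last identity is the
derivative of the first. Consequently, for any operator $T$,
\begin{equation}
  \label{eq:homotopy}
  A'\kappa\,\{d_s,T\}=A'T+\{d_s,A'\kappa T\}.
\end{equation}

The next observation is where dimension $3$ is essential. If a form
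$\gamma$ of positive degree satisfies $\iota\gamma=0$, then
$\omega\wedge\gamma$ has degree at least $3$ and is annihilated by
$\iota$, so it is zero. Therefore
\begin{equation}
  \label{eq:A}
  A=sa-wR\iota,\qquad A'=a-wR'\iota,
\end{equation}
where $R=s(X+s)^{-1}$ on functions and $R=0$ in positive degrees. The
flow acts unitarily on functions. So $R$ and $A$ extend
holomorphically, as bounded operators on $L^2$, to the whole
half-plane $\re s>0$. For real $s>0$ we have
\begin{equation}
  \label{eq:R}
  \|R\|\leq1,\qquad\|R'\|=s^{-1}\|R-R^2\|\leq2/s.
\end{equation}
From now on, $s\to0$ always means through positive real values. For
$f=Xu\in C_0^\infty$ we have $Rf=s(u-Ru)$. By density, and by the same
argument for $-X$,
\begin{equation}
  \label{eq:ergodic}
  Rf\to0\quad\text{and}\quad R^*f\to0\quad\text{as }s\to0,
  \qquad\text{for every $f\in L^2$ with zero mean.}
\end{equation}

\subsection{The Hodge Homotopy}

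Let
\[
  I=\operatorname{span}\{1,\ \alpha,\ \omega,\ \alpha\wedge\omega\},
\]
and let $P$ be the orthogonal projection onto $I^\perp$. The space $I$
consists of invariant forms and is preserved by $d$, $*$, $a$ and
$\iota$. So $P$ commutes with $d$, $d^*$, $a$ and $\iota$, and hence
with $w$, $\Lie_X$, $U_t$ and $A$.

Because $\beta_1(M)=0$, all harmonic forms lie in $I$. Thus the Hodge
Laplacian $\Delta$ is invertible on $I^\perp$. The pseudodifferential
operator $h=d^*\Delta^{-1}P$ has order $-1$ and satisfies
\[
  \{d,h\}=P,\qquad h^2=0,\qquad h=Ph=hP.
\]
Hence
\[
  \{d_s,h\}=P-K,\qquad\text{where }K=-(Ah+hA).
\]
The operator $K\in\Alg$ has order $-1$ and satisfies $K=PK=KP$. It
commutes with $d_s$, since $d_s^2=0$.

\begin{lemma}
  \label{lem:K}
  $K$ is a holomorphic $\mathcal S_4$-valued function on $\re s>0$,
  and $\|K\|_4\to0$ as $s\to0$. Hence $(1-K)^{-1}$ is meromorphic on
  $\re s>0$ and bounded as $s\to0$.
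\end{lemma}

\begin{proof}
  By (F2), $h\in\mathcal S_4$. By \eqref{eq:A} and \eqref{eq:ergodic},
  $AP$ and $A^*P$ are bounded and tend strongly to $0$ as $s\to0$. So
  $Ah=APh$ and $(hA)^*=A^*Ph^*$ tend to $0$ in $\mathcal S_4$. Now
  apply (F3).
\end{proof}

\begin{proposition}
  \label{pro:formula}
  For large $\re s$, outside the poles of $(1-K)^{-1}$,
  \begin{equation}
    \label{eq:formula}
    \frac2s\equiv\sum_{j=0}^4(-1)^j\Str\big(A'h(Ah)^j\big)
    +\str\big(A'hK^5(1-K)^{-1}\big).
  \end{equation}
\end{proposition}

\begin{proof}
  We compute $\Str(A'\kappa P)$ in two ways. First, since $\iota^2=0$,
  \[
    A'\kappa P=a\iota GP
    =\int_0^\infty e^{-st}\big(U_ta\iota-U_ta\iota(1-P)\big)\dd t.
  \]
  For $t>0$ the kernel of $U_ta\iota$ vanishes near the diagonal. On
  $I$, the operator $U_ta\iota$ annihilates $1$ and $\omega$ and fixes
  $\alpha$ and $\alpha\wedge\omega$, so its supertrace there is $-2$.
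  Thus
  \[
    \Str(A'\kappa P)\equiv\int_1^\infty2e^{-st}\dd t\equiv\frac2s.
  \]

  Second, apply \eqref{eq:homotopy} to $T=h(1+K+\dots+K^4)\in\Alg$,
  for which $\{d_s,T\}=P-K^5$. Since $h^2=0$, we have
  $hK^j=(-1)^jh(Ah)^j$. Lemma~\ref{lem:trace} gives
  \[
    \Str(A'\kappa P)\equiv\sum_{j=0}^4(-1)^j\Str\big(A'h(Ah)^j\big)
    +\str(A'\kappa K^5).
  \]

  It remains to rewrite the last term. Fix $s$ with large real part
  such that $1-K$ is invertible on $L^2$. As $K$ gains one derivative
  and
  \[
    (1-K)^{-1}=1+K(1-K)^{-1}=1+(1-K)^{-1}K,
  \]
  the inverse is also bounded on $H^1$ and $H^{-1}$. It commutes with
  $d_s$. Apply \eqref{eq:homotopy} to $T=hK^5(1-K)^{-1}$, for which
  $\{d_s,T\}=K^5$. The odd operator $A'\kappa T$ maps $H^{-1}$ to
  $H^5$, so ordinary cyclicity gives $\str\{d_s,A'\kappa T\}=0$.
  Therefore $\str(A'\kappa K^5)=\str(A'T)$.
\end{proof}

\subsection{The Limit $s\to0$}

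We now continue each term on the right of \eqref{eq:formula} to
$\re s>0$ and estimate it as $s\to0$. The last term is meromorphic by
Lemma~\ref{lem:K}. By \eqref{eq:R} and H\"older's inequality it is
$O(s^{-1}\|K\|_4^5)=o(1/s)$.

For the other terms we need the following operators on functions:
\[
  B_l=\iota h(ah)^lw,\qquad l\geq0.
\]
Their values have zero mean, because $h=Ph$.

\begin{lemma}
  \label{lem:B}
  Each $B_l$ is pseudodifferential of order $\leq-2$, and
  $\|RB_l\|_2\to0$ as $s\to0$. Moreover,
  \[
    \Tr(RB_l)\equiv F_l,\qquad\Tr(R'B_l)\equiv F_l',
  \]
  where $F_l$ is holomorphic on $\re s>0$ and satisfies $F_l=O(1)$ and
  $F_l'=O(1/s)$ as $s\to0$.
\end{lemma}

\begin{proof}
  For $l\geq1$ the order is clear. The principal symbol of $h$ at a
  covector $\xi$ is a constant times $|\xi|^{-2}i_{\xi^\sharp}$. So
  the symbol of order $-1$ of $B_0$ is a multiple of
  $\omega(\xi^\sharp,X)=0$, and $B_0$ has order $-2$ as well. By (F2)
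  and \eqref{eq:ergodic}, $B_l\in\mathcal S_2$ and $\|RB_l\|_2\to0$.

  Put $b_l(t)=\tr^\flat(U_tB_l)$. By (F1) and the invariance of
  $\Omega$,
  \[
    |b_l(t)|\leq C\int_M\frac{\Omega}{\dist(x,\Phi^tx)}.
  \]
  So \eqref{eq:mean} gives $\int_1^T|b_l|\dd t\leq CT$. The two traces
  are
  \[
    F_l(s)=s\int_1^\infty e^{-st}b_l(t)\dd t,\qquad
    F_l'(s)=\int_1^\infty(1-st)e^{-st}b_l(t)\dd t.
  \]
  Holomorphy and the two estimates follow from the bound on
  $\int_1^T|b_l|\dd t$ by integration by parts.
\end{proof}

Insert \eqref{eq:A} into $A'h(Ah)^j$ and expand. Consider a resulting
term, and let $m$ be its number of factors $R$ or $R'$. If $m=0$, the
term is a polynomial in $s$ with pseudodifferential coefficients, and
its $\Str$ is $\equiv0$. If $m\geq1$, a cyclic permutation turns its
$\Str$ into
\[
  \pm s^e\,\Tr(R_1B_{l_1}\cdots R_mB_{l_m}),
  \qquad e\geq0,\quad R_1\in\{R,R'\},\quad R_2=\dots=R_m=R.
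\]

If $m\geq2$, the product has order $\leq-4$, so $\Tr$ may be replaced
by the ordinary trace. This is holomorphic on $\re s>0$, since
$B_l\in\mathcal S_2$. As $s\to0$ it is bounded by
$C\|R_1\|\,\|B_{l_1}\|_2\,\|RB_{l_2}\|_2=o(1/s)$.

If $m=1$ and $j\geq1$, the term is $\pm s^jF_j'$ or $\pm s^{j-1}F_j$,
and both are $O(1)$. The only remaining term has $m=1$ and $j=0$, and
it is $-F_0'$.

Thus every term of \eqref{eq:formula} is, up to an entire function,
meromorphic on $\re s>0$, and the identity persists on that
half-plane. Entire functions are bounded near $0$, so
\[
  \frac2s=-F_0'(s)+o(1/s)\qquad\text{as }s\to0.
\]
Integrating gives $F_0(s)\sim2\log(1/s)$. But $F_0$ is bounded as
$s\to0$, by Lemma~\ref{lem:B}. This contradiction excludes the contact
case.

\section{The Completely Integrable Case}

Suppose $\alpha(X)=0$. Then Lemma~\ref{lem:lie} applies with
$\eta=\alpha$. A nonzero linear functional on $\g$ vanishing on
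$[\g,\g]$ would define a closed $1$-form without zeros. This is
impossible, since every closed $1$-form on $M$ is exact. So
$\g=[\g,\g]$, and being three-dimensional, $\g$ is simple. As $\ad X$
is nilpotent on $\g$, the Jacobson--Morozov theorem gives a basis
$X,Y,Z$ with
\[
  [Y,X]=X,\qquad[Y,Z]=-Z,\qquad[X,Z]=2Y.
\]

The Casimir operator $\mathcal C=Y^2-Y+XZ$ commutes with $\Theta=X-Z$,
and $2\mathcal C+\Theta^2=X^2+2Y^2+Z^2$ is a Laplacian of $\g$. In one
of its eigenspaces we find $f\in C_0^\infty\setminus\{0\}$ with
$\mathcal Cf=\mu f$ and $\Theta f=\nu f$, where $\mu,\nu\in\bb{C}$.
Eliminating $Zf$ gives
\[
  q(Y)f=(\nu X-X^2)f,\qquad q(z)=z^2-z-\mu.
\]
Put $f_k=X^{-k}f\in C_0^\infty$. Since $YX=X(Y+1)$ and $X$ is
injective on $C_0^\infty$,
\[
  q(Y+k)f_k=\nu f_{k-1}-f_{k-2},\qquad k\geq2.
\]
The operator $Y$ is skew-symmetric, so
$\|(Y+z)u\|\geq|\re z|\,\|u\|$ in $L^2$. Factoring $q$, we obtain for
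large $k$
\begin{equation}
  \label{eq:growth}
  (k-C)^2\|f_k\|\leq|\nu|\,\|f_{k-1}\|+\|f_{k-2}\|.
\end{equation}
On the other hand, $X$ is skew-symmetric too, so
\[
  \|f_k\|^2=-\langle f_{k+1},f_{k-1}\rangle
  \leq\|f_{k+1}\|\,\|f_{k-1}\|.
\]
The ratios $\|f_{k-1}\|/\|f_k\|$ are therefore nonincreasing, and the
right side of \eqref{eq:growth} is at most $C\|f_k\|$. This is absurd
for large $k$, and Theorem~B is proved.\qed

\chapter{Final Remarks and Problems}
\label{chap:final}

\section{On the Weinstein Conjecture}

Section~\ref{sec:contact} does not prove the Weinstein Conjecture. It
uses the cohomology-free hypothesis in two places. One is
\eqref{eq:slow}, from which \eqref{eq:mean} follows. The other is
\eqref{eq:ergodic}, which holds for every ergodic flow by the mean
ergodic theorem. So it shows that an ergodic Reeb flow on a rational
homology $3$-sphere cannot satisfy \eqref{eq:slow}.

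\begin{problem}
  Can the complex $d_s$ be used to find a periodic orbit for every
  Reeb flow on a rational homology $3$-sphere?
\end{problem}

\section{Higher Dimensional Manifolds}

The identities \eqref{eq:relations} hold for Reeb flows in any
dimension. In dimension at least $5$, however, $wG\iota$ involves the
action of the flow on forms of positive degree. That action need not
be bounded in time, and our continuation of $A$ to $\re s>0$ is no
longer available.

\begin{problem}
  Can a Reeb vector field on a closed manifold of dimension at least
  $5$ be cohomology-free?
\end{problem}

\end{document}
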